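\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\cl}{\mathrm{Cl}}
\newcommand{\clb}{\overline{\mathrm{Cl}}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Conductors and ideal classes of a Bass order]
{Conductors and ideal classes of a Bass order: an elementary proof}
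\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Hong, and Lee counted the fractional ideals of a Bass order $R$ modulo invertible ideals, and parametrized the overorders of $R$ by their conductors. We give a short proof of their theorem directly from the two-generator property.

Modulo the conductor, the maximal order is free of rank two over $R$. A comparison of norms then factors the conductor of every overorder, and an explicit invertible ideal carries any fractional ideal to an overorder. The proof uses no classification of local orders or of minimal extensions, no Gorenstein duality, and no local--global principle for ideal classes. It also gives their orbital integral formula over a local field, in every characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We give an elementary proof of the conductor formula of Cho, Hong, and Lee \cite[Theorem~1.2]{CHL} for a Bass order $R$ in a number field $E$; see Theorem \ref{thm:main}. Their theorem counts the fractional $R$-ideals modulo invertible ones and lists the \emph{overorders} of $R$, the rings between $R$ and the ring of integers $\OO$ of $E$.

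The model is the classical case of a quadratic field. There $\OO=\Z+\Z\omega$, and the overorders of $\Z+f\OO$ correspond to the ideals of $\Z/f\Z$. Two proofs for a general Bass order precede ours. The original one classifies local overorders case by case, partly by means of orbital integrals. A shorter one, due to Arpin, Marseglia, and Springer \cite{AMS}, climbs from $R$ to $\OO$ through minimal overorders; see Remark \ref{rmk:comparison}.

We instead repeat the quadratic argument with $R$ in place of $\Z$. There are three steps. We write $\OO=R+R\omega$ and factor the conductor by comparing norms (Proposition \ref{prop:factor}). We read off the overorders from the ideals of $R$ containing the conductor (Theorem \ref{thm:overorders}). We then show that each fractional ideal is an invertible ideal times a unique overorder (Proposition \ref{prop:classes}). Only the Chinese remainder theorem, Nakayama's lemma, and the ideal theory of the Dedekind domain $\OO$ enter these steps.

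\subsection{Background on Bass orders and their ideal classes}

An order $R$ is \emph{Bass} if each of its ideals can be generated by two elements. Write $\clb(R)$ for the monoid of fractional $R$-ideals modulo $E^\times$, and $\cl(R)$ for the group of invertible classes, which acts on $\clb(R)$ by multiplication. The \emph{conductor} of $R$ is $\mff(R)=\{x\in\OO\mid x\OO\subset R\}$.

Several facts used below are classical, and we prove them only to keep the argument complete. The cyclicity of $\OO/R$ goes back to Bass \cite[\S7]{Bas63} and Borevich--Faddeev \cite{BF65}; see also \cite{Gre82,LW85}. Bass also proved that every ideal is invertible over its multiplicator ring \cite[Corollary~7.3]{Bas63}. That the overorders form a chain locally is contained in \cite{DKR67}; see also \cite[Corollary~5.25]{HS20}. The correspondence between ideals and intermediate rings for an extension $R\subset R+R\omega$ is known as well. We recall it from Gilbert's thesis \cite{Gil96}, although we have not checked that attribution against the text.

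\subsection{Main result}

Let $w$ be a maximal ideal of $R$ over a rational prime $p$. Let $R_w$ be the $w$-adic completion of $R$, with residue field $\kappa_{R_w}=R/w$ and total ring of fractions $E_w$, and put $d_{R_w}=[\kappa_{R_w}:\mathbb F_p]$. When $E_w$ is a field, $\kappa_{E_w}$ is its residue field. Let $K_w$ be the unramified extension of $\mathbb Q_p$ of degree $d_{R_w}$. By Hensel's lemma its ring of integers $\OO_{K_w}$ embeds in $R_w$ and maps onto $\kappa_{R_w}$. The \emph{Serre invariants} $S_{K_w}(R_w)$ and $S_p(R_w)$ are the lengths of $(\OO\otimes_RR_w)/R_w$ over $\OO_{K_w}$ and over $\Z_p$, respectively. Finally, $\mathcal P_R$ denotes the set of prime divisors of $\disc(R)/\disc(\OO)$.

\begin{theorem}[{\cite[Theorem~1.2]{CHL}}; proved in Section \ref{sec:formula}]\label{thm:main}
Let $R$ be a Bass order in a number field $E$. Its conductor has a prime factorization
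\begin{equation}\label{eq:conductor}
\mff(R)=\prod_{i=1}^r\mfp_i^{2l_i}\cdot\prod_{j=1}^s\mfq_j^{m_j}\cdot\prod_{k=1}^t(\mfr_k\widetilde{\mfr}_k)^{n_k}
\end{equation}
with one factor for each maximal ideal $w\supset\mff(R)$ of $R$. The primes above $w$ are
\begin{itemize}
\item a single $\mfp_i$, if $R_w$ is a domain and $[\kappa_{E_w}:\kappa_{R_w}]=1$;
\item a single $\mfq_j$, if $R_w$ is a domain and $[\kappa_{E_w}:\kappa_{R_w}]=2$;
\item a pair $\mfr_k\neq\widetilde{\mfr}_k$, if $R_w$ is not a domain.
\end{itemize}
Moreover, the following hold.
\begin{enumerate}
\item The number of overorders of $R$ equals
\begin{align*}
\#\bigl(\cl(R)\backslash\clb(R)\bigr)
&=\prod_{w\supset\mff(R)}\bigl(S_{K_w}(R_w)+1\bigr)
=\prod_{p\in\mathcal P_R}\prod_{w\mid p}\left(\frac{S_p(R_w)}{d_{R_w}}+1\right)\\
&=\prod_{i=1}^r(l_i+1)\prod_{j=1}^s(m_j+1)\prod_{k=1}^t(n_k+1).
\end{align*}
\item Each overorder $R'$ is the ring $\langle R,I\rangle$ generated by $R$ and $I$ for exactly one ideal of the form
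\[
I=\prod_{i=1}^r\mfp_i^{2l_i'}\cdot\prod_{j=1}^s\mfq_j^{m_j'}\cdot\prod_{k=1}^t(\mfr_k\widetilde{\mfr}_k)^{n_k'},
\qquad
\left\{\begin{array}{l}
0\le l_i'\le l_i;\\ 0\le m_j'\le m_j;\\ 0\le n_k'\le n_k.
\end{array}\right.
\]
This ideal is $\mff(R')$.
\end{enumerate}
\end{theorem}

\subsubsection{Norms in place of a local classification}
The three kinds of factor in \eqref{eq:conductor} are the three ways in which $w\OO$ can factor, so we never treat them separately. The key identity is
\[
[\OO:\mfa\OO]=[R:\mfa]^2\qquad\text{for every ideal }\mff(R)\subset\mfa\subset R.
\]
It forces each step $R/w$ in a composition series of $R/\mfa$ to contribute exactly one factor $w\OO$ to $\mfa\OO$. This gives the shape of the conductor and the value of its exponents at the same time. Completions appear only at the end, to express the answer in the notation of Theorem \ref{thm:main}.

\subsubsection{Orbital integrals}
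The same proof applies over a non-Archimedean local field. The orbital integral formula of \cite[Theorem~1.6]{CHL} then follows by summing a geometric series, and the assumption made there on the characteristic can be dropped; see Theorem \ref{thm:local}. We do not address the smooth integral models constructed in \cite[Section~4]{CHL}.

\begin{remark}[Comparison with earlier proofs]\label{rmk:comparison}
The closest earlier work is \cite[Theorem~4.10 and Corollary~4.15]{AMS}, where the description of conductors by powers of the singular maximal ideals already appears. That proof passes from an order to the multiplicator ring of a singular maximal ideal. It analyzes this step through the Ferrand--Olivier classification of minimal ring extensions \cite{FO70} and results of \cite{HS20}, iterates it to build multiplicator ladders, and combines the ladders at the different singular ideals. Here Section \ref{sec:overorders} replaces all of this and treats all overorders at once. The results of \cite{AMS} are more general than Theorem \ref{thm:main}, since they allow \'etale algebras and weaken the Bass hypothesis, and we do not reprove them in that generality.

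To pass from overorders to ideal classes, \cite{CHL} uses the Gorenstein characterization of Bass orders and the surjectivity of $\cl(R)\to\cl(R')$. Section \ref{sec:classes} needs neither. Its idea, to combine the facts that intermediate modules are rings and that at most two primes lie over each $w$, comes from the theory of stable rings; see \cite[Proposition~2.1 and Theorem~2.3]{Rus95} and \cite[Section~3]{Olb16}. We carry it out globally, with an explicit inverse ideal.
\end{remark}

\textbf{Organization.} Section \ref{sec:overorders} determines the overorders and their conductors, and Section \ref{sec:classes} matches them with ideal classes. Section \ref{sec:formula} deduces Theorem \ref{thm:main}. Section \ref{sec:local} derives the local formula.

\section*{Notations}

\begin{itemize}
\item In Sections \ref{sec:overorders} and \ref{sec:classes}, $E$ may be a number field or a non-Archimedean local field. Its ring of integers is $\OO$, and $R$ is a subring of finite index in $\OO$ whose ideals are generated by two elements.
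\item We write $\mff=\mff(R)$. This is the annihilator of the $R$-module $\OO/R$, and it is a nonzero ideal of both $R$ and $\OO$.
\item The norm of a nonzero ideal $I$ of $\OO$ is $N(I)=[\OO:I]$. It is multiplicative.
\item The letter $w$ denotes a maximal ideal of $R$. For an $R$-module $M$ of finite cardinality, $\ell_w(M)$ is the number of composition factors of $M$ isomorphic to $R/w$. We put
\[
\delta_w=\ell_w(\OO/R).
\]
\item A fractional $R$-ideal is a nonzero finitely generated $R$-submodule of $E$.
\end{itemize}

\section{Overorders and conductors of a Bass order}\label{sec:overorders}

\subsection{Factorization of the conductor}

\begin{lemma}\label{lem:cyclic}
There is an element $\omega$ with $\OO=R+R\omega$.
\end{lemma}

\begin{proof}
For $0\ne c\in\mff$, the module $\OO$ is isomorphic to the ideal $c\OO$ of $R$, so it has two generators. Thus each $R/w$-algebra $\OO/w\OO$ has dimension at most $2$. Put $M=\OO/R$. Then $M/wM$ is the quotient of this algebra by the span of $1$, so it has dimension at most $1$. By the Chinese remainder theorem, some $\omega\in\OO$ generates $M/wM$ for each of the finitely many $w\supset\mff$. By Nakayama's lemma over $R/\mff$, it generates $M$.
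\end{proof}

Fix such an $\omega$. Since $\OO/R$ has annihilator $\mff$, we have an isomorphism of $R$-modules
\begin{equation}\label{eq:iso}
R/\mff\xrightarrow{\ \sim\ }\OO/R,\qquad a\longmapsto a\omega.
\end{equation}
In particular $\delta_w=\ell_w(R/\mff)$, which is positive exactly when $w\supset\mff$.

\begin{proposition}\label{prop:factor}
Let $\mfa$ be an ideal of $R$ containing $\mff$. Then
\begin{enumerate}
\item $N(\mfa\OO)=[R:\mfa]^2$;
\item $\mfa\OO=\prod_{w\supset\mff}(w\OO)^{\ell_w(R/\mfa)}$. In particular, $\mff=\prod_{w\supset\mff}(w\OO)^{\delta_w}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), suppose that $a,b\in R$ and $a+b\omega\in\mff$. Then $b\omega\in R$, so $b\in\mff$ by \eqref{eq:iso}, and hence $a\in\mff$. Thus $\OO/\mff$ is free over $R/\mff$ with basis $1,\omega$. Reducing modulo $\mfa$ gives $\OO/\mfa\OO\cong(R/\mfa)^2$.

For (2), consider ideals $\mff\subset\mfb'\subset\mfb\subset R$ with $\mfb/\mfb'\cong R/w$. Then $w\supset\mff$ and $w\mfb\subset\mfb'$, so
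\[
(w\OO)(\mfb\OO)\subset\mfb'\OO.
\]
By (1), the two sides have norms $[R:w]^2[R:\mfb]^2$ and $[R:\mfb']^2$. These are equal, so the inclusion is an equality. Now apply this to each step of a composition series of $R/\mfa$.
\end{proof}

\begin{corollary}\label{cor:primes}
For $w\supset\mff$, the prime factorization of $w\OO$ is one of
\[
\mfp^2\ \text{ with }[\OO/\mfp:R/w]=1,\qquad
\mfq\ \text{ with }[\OO/\mfq:R/w]=2,\qquad
\mfr\widetilde{\mfr}\ \text{ with }\mfr\ne\widetilde{\mfr}.
\]
\end{corollary}

\begin{proof}
If $w\OO=\prod\mfp^{e_\mfp}$, then $N(w\OO)=[R:w]^2$ says that $\sum e_\mfp[\OO/\mfp:R/w]=2$.
\end{proof}

\subsection{Enumeration of the overorders}

Let
\[
\mathcal D=\Bigl\{\prod_{w\supset\mff}(w\OO)^{k_w}\Bigm|0\le k_w\le\delta_w\Bigr\}.
\]
The ideals $w\OO$ are proper and pairwise coprime, so $\#\mathcal D=\prod_{w\supset\mff}(\delta_w+1)$.

\begin{theorem}\label{thm:overorders}
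\leavevmode
\begin{enumerate}
\item Every $R$-module $T$ with $R\subset T\subset\OO$ is an overorder, and $N(\mff(T))=[\OO:T]^2$.
\item The maps $T\mapsto\mff(T)$ and $I\mapsto R+I$ are mutually inverse bijections between the set of overorders of $R$ and $\mathcal D$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:iso}, the $R$-modules between $R$ and $\OO$ are the modules
\[
T=R+\mfa\omega=R+\mfa\OO,
\]
where $\mfa$ runs over the ideals of $R$ containing $\mff$, and $\OO/T\cong R/\mfa$. Such a $T$ is a ring, being the sum of a subring and an ideal of $\OO$. The ideal $\mff(T)\cap R$ is the annihilator in $R$ of $\OO/T$, namely $\mfa$. Since $\mfa\OO\subset\mff(T)\subset R+\mfa\OO$, we get
\begin{equation}\label{eq:condT}
\mff(T)=(\mff(T)\cap R)+\mfa\OO=\mfa\OO.
\end{equation}
With Proposition \ref{prop:factor}(1), this proves (1).

Equation \eqref{eq:condT} also shows that $T=R+\mff(T)$, and $\mff(T)\in\mathcal D$ by Proposition \ref{prop:factor}(2), because $\ell_w(R/\mfa)\le\delta_w$. Conversely, any $I=\prod(w\OO)^{k_w}\in\mathcal D$ contains $\mff$, so $I=\mfa\OO$ for $\mfa=\mff+\prod w^{k_w}$. Hence $\mff(R+I)=I$ by \eqref{eq:condT}.
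\end{proof}

\section{Ideal class monoids: reduction to overorders}\label{sec:classes}

\begin{proposition}\label{prop:classes}
Every fractional $R$-ideal $I$ can be written as $I=LT$, with $L$ an invertible $R$-ideal and $T$ an overorder. The order $T$ is determined by $I$. Consequently, sending $T$ to the orbit of its class is a bijection from the set of overorders onto $\cl(R)\backslash\clb(R)$.
\end{proposition}

\begin{proof}
Put $J=I\OO$, and let $J^{-1}$ be its inverse as a fractional $\OO$-ideal. For each prime $\mfp$ of $\OO$, the subgroup $I\cap\mfp J$ of $I$ is proper, since $I$ generates $J$. At most two primes lie over a given $w\supset\mff$, by Corollary \ref{cor:primes}, and a group is never the union of two proper subgroups. So some $x_w\in I$ lies outside $\mfp J$ for all $\mfp\mid w\OO$. By the Chinese remainder theorem, choose $x\in I$ with $x\equiv x_w\pmod{wI}$ for all $w\supset\mff$. Then $x\notin\mfp J$ for every $\mfp\mid\mff$, which means that $xJ^{-1}+\mff=\OO$.

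Write $xy+c=1$ with $y\in J^{-1}$ and $c\in\mff$, and set
\[
L=xR+\mff J,\qquad L'=yR+\mff J^{-1}.
\]
Then $LL'\subset xyR+\mff\subset R$, and $LL'$ contains $xy(1+c)+c^2=1$. Hence $LL'=R$. We have $L\subset I$, because $\mff J=\mff I$, and $L'\subset J^{-1}$. Therefore
\[
R=L'L\subset L'I\subset J^{-1}J=\OO.
\]
By Theorem \ref{thm:overorders}(1), $T=L'I$ is an overorder, and $I=LT$.

For any such expression, cancelling $L$ gives $\{z\in E\mid zI\subset I\}=\{z\in E\mid zT\subset T\}=T$. So $T$ is determined by $I$. The last assertion follows, since principal ideals are invertible.
\end{proof}

\section{\texorpdfstring{The formula for $\#(\cl(R)\backslash\clb(R))$}{The formula for ideal classes modulo invertible ideals}}\label{sec:formula}

Let $E$ be a number field. Theorem \ref{thm:overorders} and Proposition \ref{prop:classes} give
\begin{equation}\label{eq:count}
\#\bigl(\cl(R)\backslash\clb(R)\bigr)=\#\{\text{overorders of }R\}=\prod_{w\supset\mff}(\delta_w+1).
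\end{equation}
It remains to translate the notation.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any $w$, we have $\OO\otimes_RR_w=\varprojlim_n\OO/w^n\OO=\prod_{\mfp\mid w\OO}\OO_\mfp$, the product of the completions of $\OO$ at the primes above $w$. By flatness, this ring contains $R_w$ with finite quotient $(\OO/R)\otimes_RR_w$. So $E_w=\prod_{\mfp\mid w\OO}E_\mfp$. Thus $R_w$ is a domain exactly when a single prime $\mfp$ lies above $w$, and then $\kappa_{E_w}=\OO/\mfp$.

The three cases of Corollary \ref{cor:primes} are therefore the three cases of the theorem. Hence \eqref{eq:conductor} is the factorization $\mff=\prod(w\OO)^{\delta_w}$, and the numbers $l_i,m_j,n_k$ are the positive $\delta_w$. The ideals listed in (2) are the elements of $\mathcal D$, and $\langle R,I\rangle=R+I$. So (2) is Theorem \ref{thm:overorders}(2).

The module $(\OO/R)\otimes_RR_w$ has a composition series with $\delta_w$ factors, all isomorphic to $R/w$. Each has length $1$ over $\OO_{K_w}$ and length $d_{R_w}$ over $\Z_p$, so
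\[
\delta_w=S_{K_w}(R_w)=S_p(R_w)/d_{R_w}.
\]
Finally, $\disc(R)/\disc(\OO)=[\OO:R]^2=\prod_w[R:w]^{2\delta_w}$, so every $w$ with $\delta_w>0$ lies over a prime in $\mathcal P_R$. Each of the three products in (1) thus equals the product in \eqref{eq:count}.
\end{proof}

\section{The formula for orbital integrals over a local field}\label{sec:local}

This section is not needed for Theorem \ref{thm:main}. Let $E/F$ be a finite extension of non-Archimedean local fields of any characteristic. Let $\mfo$ be the ring of integers of $F$, with residue field of cardinality $q$, and let $R\supset\mfo$ be a Bass order in $E$. The ring $R$ is local, because $\OO$ is local and finite over $R$. Let $w$ be its maximal ideal, and let $\kappa_R$ and $\kappa_E$ be the residue fields of $R$ and $\OO$. Write $\#\kappa_R=q^{d_R}$, and let $S(R)$ be the $\mfo$-length of $\OO/R$, so that $S(R)=d_R\delta_w$.

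Let $X_R$ be the set of fractional $R$-ideals, and let $\Lambda_E\subset E^\times$ be generated by a uniformizer. Following \cite{Yun13}, the number $\#(\Lambda_E\backslash X_R)$ is called the \emph{orbital integral} of $R$ in \cite{CHL}.

\begin{theorem}\label{thm:local}
We have $\#\clb(R)=S(R)/d_R+1$ and
\[
\#(\Lambda_E\backslash X_R)=q^{S(R)}+[\kappa_E:\kappa_R]\bigl(q^{S(R)-d_R}+q^{S(R)-2d_R}+\cdots+1\bigr),
\]
where the sum in parentheses is $0$ if $R=\OO$.
\end{theorem}

\begin{proof}
We may assume that $R\ne\OO$. Put $Q=q^{d_R}$, $\delta=\delta_w$, and $\epsilon=[\kappa_E:\kappa_R]$, which is $1$ or $2$ by Corollary \ref{cor:primes}. By Theorem \ref{thm:overorders}, the overorders are $T_k=R+w^k\OO$ for $0\le k\le\delta$, and $T_k$ has conductor $\mfc_k=w^k\OO$. Invertible ideals of a local ring are principal. So Proposition \ref{prop:classes} shows that the $T_k$ represent the $E^\times$-orbits in $X_R$, which gives the first formula. The stabilizer of $T_k$ is $T_k^\times$, and $E^\times=\Lambda_E\times\OO^\times$. Hence
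\[
\#(\Lambda_E\backslash X_R)=\sum_{k=0}^{\delta}[\OO^\times:T_k^\times].
\]
The term with $k=0$ is $1$. For $k\ge1$, Proposition \ref{prop:factor}(1) and Theorem \ref{thm:overorders}(1) show that the local rings $\OO/\mfc_k$ and $T_k/\mfc_k$ have $Q^{2k}$ and $Q^k$ elements. Their residue fields have $Q^\epsilon$ and $Q$ elements, the second ring being a quotient of $R$. Dividing both unit groups by $1+\mfc_k$, we find
\[
[\OO^\times:T_k^\times]=\frac{Q^{2k}(1-Q^{-\epsilon})}{Q^k(1-Q^{-1})}=Q^k+(\epsilon-1)Q^{k-1}.
\]
Summing over $k$ gives $Q^\delta+\epsilon(Q^{\delta-1}+\cdots+1)$.
\end{proof}

\end{document}
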